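\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{A loop of gauge transformations and the duality equation\\
for $C^*$-crossed products with $\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bew}{\noindent{\bf Proof:} }
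\newcommand{\eb}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Kellendonk and Schulz-Baldes associated to an invariant higher trace on a
$C^*$-algebra with $\RR$-action a higher trace on the crossed product, and
showed that this assignment is dual to the boundary maps of the Wiener-Hopf
extension. We give a short proof of their theorem, for all degrees.
Conjugation with $e^{2\pi\imath tP}$, where $P$ is the projection onto a
half-line, maps the crossed product into an algebra of loops. In $K$-theory
this homomorphism yields the suspended boundary map. It also pulls the
suspension of the given trace back to $2\pi$ times the trace on the crossed
product. The duality then follows from the naturality of Connes' pairing.
\end{abstract}

\section{Motivation and main result}

The Hall conductivity of a disordered two-dimensional solid can be read off in
two places: in the interior as a Chern number, and at an edge as a winding
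number. Each number is the pairing of a $K$-class with a higher trace, and the
two classes are linked by a boundary map. That the numbers agree
\cite{KRS,KS} is thus an instance of a duality between $K$-theory and cyclic
cohomology. This article is about the form of that duality which applies to
continuous models.

\vspace{.2cm}

Let $\alpha$ be a continuous $\RR$-action on a $C^*$-algebra $\Bb$. With
$\tau_xg(s)=g(s-x)$ and $\Kk=\Kk(L^2(\RR))$, its Wiener-Hopf extension is
\begin{equation}\label{eq-WH}
0\;\longrightarrow\;\Kk\otimes\Bb\;\longrightarrow\;
C_0(\RR\cup\{+\infty\},\Bb)\rtimes_{\tau\otimes\alpha}\RR
\;\stackrel{\ev_\infty}{\longrightarrow}\;\Bb\rtimes_\alpha\RR
\;\longrightarrow\;0\;.
\end{equation}
It has boundary maps $\partial_i:K_i(\Bb\rtimes_\alpha\RR)\to K_{i+1}(\Bb)$.
Given an $\alpha$-invariant $n$-trace $\eta$ on $\Bb$ with cycle
$(\Omega,d,\int)$, put $\nabla f(x)=\imath xf(x)$ and
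\begin{equation}\label{eq-sharp}
\#_\alpha\eta(f_0,\dots,f_{n+1})\;=\;\sum_{k=1}^{n+1}(-1)^{n+1-k}
\int\big(f_0\,df_1\cdots\nabla f_k\cdots df_{n+1}\big)(0)\;.
\end{equation}
The main result of Kellendonk and Schulz-Baldes \cite[Theorems 2 and 6]{KS}
has three parts: $\#_\alpha\eta$ is an $(n+1)$-trace on
$L^1(\RR,\Bb,\alpha)$, it pairs with the $K$-theory of the $C^*$-crossed
product, and for $i=n+1$ modulo $2$
\begin{equation}\label{eq-duality}
\pair{\#_\alpha\eta}{x}\;=\;-\,\frac1{2\pi}\,\pair{\eta}{\partial_ix}\;,
\qquad x\in K_i(\Bb\rtimes_\alpha\RR)\;.
\end{equation}
We prove all three, for every $n\geq0$ and without further hypotheses. The
sign conventions are discussed at the end of Section~\ref{sec-pairing}.

\vspace{.2cm}

The case $n=0$ goes back to a trace formula of Connes \cite{Co81}. For smooth
crossed products the duality is due to Elliott, Natsume and Nest \cite{ENN},
who use the Connes-Thom isomorphism and Takai duality. Schulz-Baldes and
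Stoiber \cite[Chapter 4]{SS} give a more direct version of that argument. For
the cocycles of solid state physics there are also proofs by Kasparov products
\cite{BR,MS}. The proof in \cite{KS} deforms \eqref{eq-WH} along a continuous
field, applies Stokes' theorem to a chain of dimension $n+3$, and returns from
degree $n+2$ to degree $n$ by a long periodicity calculation.

\vspace{.2cm}

None of these tools is needed below. We use one algebra $\Ll$ of loops and
three homomorphisms
$$
\iota,\gamma:\Bb\rtimes_\alpha\RR\to\Ll\;,\qquad j:S\Bb\to\Ll\;.
$$
Here $\iota$ gives the constant loops, $\gamma$ is conjugation with
$e^{2\pi\imath tP}$ for the half-line projection $P$, and $j$ embeds the
suspension of $\Bb$ as a corner. The suspended trace $\eta^s$, combined with
the operator trace, defines an $(n+1)$-trace $\zeta$ on an $L^1$-version of
$\Ll$. If $\sigma$ denotes the suspension map in $K$-theory, then
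\begin{equation}\label{eq-plan}
\gamma_*-\iota_*=j_*\sigma\,\partial_i\;,\qquad
\gamma^*\zeta=2\pi\,\#_\alpha\eta\;,\qquad
\iota^*\zeta=0\;,\qquad j^*\zeta=\eta^s\;.
\end{equation}
The first identity is a calculation with $2\times2$ matrices. The other three
hold for the cocycles themselves, without coboundary terms. In particular,
$\#_\alpha\eta$ is a higher trace because it is the pull-back of one, and
\eqref{eq-duality} reduces to the classical formula
$\pair{\eta^s}{\sigma y}=-\pair{\eta}{y}$. That formula does not involve
$\alpha$, and it is needed in \cite{KS} as well.

\vspace{.2cm}

The ingredients have a history. The loop $e^{2\pi\imath tP}$ is a form of
Laughlin's gauge argument \cite{La}. The pair $(\gamma,\iota)$ is a
quasi-homomorphism in the sense of Cuntz \cite{Cu}, and the first identity in
\eqref{eq-plan} is an explicit instance of the known isomorphism
$KK^1(\Aa,\Bb)\cong KK(\Aa,S\Bb)$. Trading a position operator for a switch
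function is familiar from \cite{ASS,KRS}. The passage from $L^1$ to $C^*$
combines a growth estimate in the style of Hulanicki \cite{Hu} with Nica's
density theorem \cite{Ni}. What appears to be new is the identity
$\gamma^*\zeta=2\pi\#_\alpha\eta$ and its use as a proof of the duality.

\vspace{.2cm}

Sections~\ref{sec-C} and \ref{sec-K} establish the first identity in
\eqref{eq-plan}, and Section~\ref{sec-traces} the others
(Theorem~\ref{thm-pullback}). Section~\ref{sec-pairing} concludes
(Theorem~\ref{thm-duality}). The appendix contains only known material: the
definition of Connes' pairing and the suspension formula, with proofs, so that
all domains and signs can be checked.

\section{$C^*$-algebraic preliminaries}\label{sec-C}

\subsection{The Wiener-Hopf extension}

Represent $\Bb$ faithfully and non-degenerately on $\Hh$. Then
$\Ee=\Kk\otimes\Bb$ and its multiplier algebra $\Mm$ act on $L^2(\RR,\Hh)$,
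and $\Ee$ contains all integral operators with kernel in $L^2(\RR^2,\Bb)$. We
write $a\equiv b$ if $a-b$ belongs to $\Ee$ or is a matrix over $\Ee$. The
regular representation identifies $\Aa=\Bb\rtimes_\alpha\RR$ with a subalgebra
of $\Mm$, the element $f\in L^1(\RR,\Bb,\alpha)$ having the kernel
$\alpha_{-x}(f(x-y))$. Let $P\in\Mm$ be the indicator function of $[0,\infty)$
and $P^\perp=1-P$. For $f\in C_c(\RR,\Bb)$ the kernel of $[P,f]$ is bounded
and compactly supported. Hence
\begin{equation}\label{eq-comm}
Pa\;\equiv\;aP\;,\qquad a\in\Aa\;.
\end{equation}

The middle algebra of \eqref{eq-WH} has a representation $\pi$ in which $F$
has the kernel $\alpha_{-x}(F(x-y)(x))$. Its restriction to
$\ker(\ev_\infty)$ is the isomorphism onto $\Ee$ which is implicit in
\eqref{eq-WH}, see \cite{Ri}. One has $\pi(F)\equiv P\,\ev_\infty(F)$. Indeed,
this is clear on the ideal, and for $F(x)(s)=\chi(s)f(x)$ with
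$f\in C_c(\RR,\Bb)$ and $\chi$ continuous and equal to $P$ off a compact set.
Such elements span a dense subspace.

For $a\in\Aa$, the norm of $1_{[r,r+1]}a\in\Ee$ does not depend on $r$,
because a translation changes the kernel of $a$ only by an automorphism of
$\Bb$. If $Pa\equiv0$, this norm tends to $0$ as $r\to+\infty$, so $a=0$.
Therefore $\pi$ identifies \eqref{eq-WH} with
$$
0\;\longrightarrow\;\Ee\;\longrightarrow\;\Ee+P\Aa\;\longrightarrow\;\Aa
\;\longrightarrow\;0\;,\qquad k+Pa\mapsto a\;.
$$

\subsection{The loop algebra}

Let $\TT=\RR/\mathbb Z$ and $S\Bb=\{B\in C(\TT,\Bb)\,|\,B_0=0\}$. Define the
$C^*$-algebra
$$
\Ll\;=\;\{a\in C(\TT,\Mm)\;|\;a_0\in\Aa\mbox{ and }a_t\equiv a_0
\mbox{ for all }t\}\;.
$$
Fix a real $\phi\in C_c(\RR)$ of $L^2$-norm $1$. The three homomorphisms into
$\Ll$ are
$$
\iota(a)_t=a\;,\qquad \gamma(a)_t=g_t\,a\,g_t^*\;,\qquad
j(B)_t=|\phi\rangle\langle\phi|\otimes B_t\;,
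$$
where $g_t=e^{2\pi\imath tP}$. The values of $\gamma$ lie in $\Ll$ by
\eqref{eq-comm} and because $g_0=g_1=1$. Note that $\Ll=S\Ee+\iota(\Aa)$.

\section{$K$-theoretic preliminaries}\label{sec-K}

\subsection{Boundary maps and suspension}

For $K$-theory we refer to \cite{Bla}. A superscript $+$ denotes the
unitization, and $E$ is the block matrix $1\oplus0$. The boundary maps of an
extension are
$$
\partial_0[p]=[e^{-2\pi\imath h}]\;,\qquad
\partial_1[v]=[wEw^{-1}]-[E]\;,
$$
where $h$ is a selfadjoint lift of the projection $p$ and $w$ is an invertible
lift of $v\oplus v^{-1}$. We write $\sigma:K_i(\Bb)\to K_{i+1}(S\Bb)$ for
those of the cone extension $C_0((0,1],\Bb)\to\Bb$. Explicitly,
\begin{equation}\label{eq-sigma}
\sigma([p]-[p_0])=[e^{2\pi\imath tp_0}e^{-2\pi\imath tp}]\;,\qquad
\sigma[u]=[z_tEz_t^{-1}]-[E]\;.
\end{equation}
Here $p$ is an idempotent over $\Bb^+$ with scalar part $p_0$, and $z_t$ is a
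path of invertibles with scalar part $1$ which leads from $1$ to
$u\oplus u^{-1}$.

\subsection{The Wiener-Hopf boundary maps as a difference}

\begin{prop}\label{prop-K}
For $x\in K_i(\Aa)$ one has $\gamma_*x-\iota_*x=j_*\sigma\,\partial_ix$ in
$K_i(\Ll)$.
\end{prop}

\bew The groups $K_*(\Bb)$ and $K_*(\Ee)$ are identified by the corner
embedding used in $j$. So the right hand side is the image of
$\sigma\partial_ix\in K_i(S\Ee)$ under the inclusion $S\Ee\subset\Ll$.

Let $i=1$ and $x=[v]$, with $v$ unitary and of scalar part $1$. Put
$$
J=\begin{pmatrix}P&P^\perp\\P^\perp&P\end{pmatrix}=J^*=J^{-1}\;,\qquad
w=J(v\oplus1)J(1\oplus v^*)\;.
$$
By \eqref{eq-comm}, $w\equiv P(v\oplus v^*)+P^\perp$, so $w$ is a unitary lift
of $v\oplus v^*$. As $E=J(P\oplus P^\perp)J$ and
$wEw^*=J(vPv^*\oplus P^\perp)J$, the class $\sigma\partial_1x$ is represented
by
$$
e^{2\pi\imath tE}e^{-2\pi\imath t\,wEw^*}\;=\;J\,(g_tvg_t^*v^*\oplus1)\,J\;.
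$$
The selfadjoint unitary $J$ is connected to $1$ by unitary multipliers, so
this class is $[\gamma(v)]-[\iota(v)]$.

Let $i=0$ and $x=[p]-[p_0]$, with $p$ a projection of scalar part $p_0$. Then
$h=PpP+P^\perp p_0$ lifts $p$, and $e^{-2\pi\imath h}=e^{-2\pi\imath PpP}$.
Since $PpP\equiv pPp$, linear interpolation in the exponent gives
$\partial_0x=[u_1]$, where $u_t=e^{-2\pi\imath t\,pPp}$. These unitaries
commute with $p$, and satisfy $u_tp^\perp=p^\perp$ and $g_tu_tp\equiv p$.
Choose a path of unitaries $z_t\equiv1$ from $1$ to $u_1\oplus u_1^*$, and put
$$
V_t\;=\;\begin{pmatrix}g_tu_tp&0\\p^\perp&0\end{pmatrix}z_t^*\;.
$$
Then $V_t\equiv V_0=V_1$, so $V$ is a matrix over $\Ll^+$. Moreover
$V^*V=zEz^*$ and $VV^*=\gamma(p)\oplus\iota(p^\perp)$. Hence
$\sigma\partial_0x=[\gamma(p)]+[\iota(p^\perp)]-[E]=[\gamma(p)]-[\iota(p)]$.
\eb

\subsection{Dense subalgebras}

The density theorem will be used in the following form
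\cite[Theorem 1.2]{Ni}. A bounded unital homomorphism of Banach algebras
induces isomorphisms in $K$-theory if it has dense range and preserves the
spectra of all matrices over some dense unital subalgebra.

\begin{lem}\label{lem-dense}
Let $\varphi:\Cc\to\Dd$ be a bounded homomorphism of Banach algebras with
dense range, and $\Cc'\subset\Cc$ a dense subalgebra. If every matrix $a$ over
$\Cc'$ has spectral radius at most $\|\varphi(a)\|$, then $\varphi_*$ is an
isomorphism.
\end{lem}

\bew Let $a$ be a matrix over $\Cc'^+$ with $\varphi(a)$ invertible. By
density there is a matrix $b$ over $\Cc'^+$ such that $1-ab$ and $1-ba$ have
entries in $\Cc'$ and images of norm less than $1$. Then $ab$ and $ba$ are
invertible, and so is $a$. Thus the density theorem applies to the
unitizations.\eb

\section{Higher traces on Banach algebras}\label{sec-traces}

In this section $\Bb$ may be any Banach algebra with a continuous isometric
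action $\alpha$.

\subsection{Cycles}

An $n$-cycle over an algebra $\Bb'$ is a graded differential algebra
$(\Omega,d)$ with $\Bb'\subset\Omega^0$, together with a closed graded trace
$\int$ on $\Omega^n$. We set $\int=0$ in all other degrees. Its character is
the cyclic cocycle $\eta(A_0,\dots,A_n)=\int A_0dA_1\cdots dA_n$. Every cyclic
cocycle is the character of a cycle on the universal differential algebra
\cite{Co94}. No topology on $\Omega$ will be needed.

\begin{defn}{\rm\cite{Co86,KS}}
Let $\Bb'$ be a dense subalgebra of $\Bb$. The character $\eta$ is an
$n$-trace on $\Bb$, with domain $\Bb'$, if for any $A_k\in\Bb'$ there is a
constant $C$ with
\begin{equation}\label{eq-trace}
\Big|\int X_1dA_1\cdots X_ndA_n\Big|\;\leq\;C\,\|X_1\|\cdots\|X_n\|\;,
\qquad X_k\in\Bb'^+\;.
\end{equation}
For $n=0$ this is read, as in {\rm\cite[Section 4.1]{KS}}, as
$|\int X_1A_1|\leq C\|X_1\|$. The $n$-trace is $\alpha$-invariant if $\alpha$
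preserves $\Bb'$ and extends to an action on $(\Omega,d)$ preserving $\int$,
and if one constant $C$ suffices when each $A_k$ runs through an orbit.
\end{defn}

By the Leibniz rule, the left hand side of \eqref{eq-trace} is determined by
$\eta$, and it is enough to check \eqref{eq-trace} for $A_k$ in a generating
set. We also need the following remark.

\begin{itemize}
\item[($*$)] Suppose that $\Bb'$ merely maps homomorphically onto a dense
subalgebra of $\Bb$, that $n\geq1$, and that \eqref{eq-trace} holds with the
norms of the images. Then $\eta$ vanishes if its first argument, and by
cyclicity if any argument, lies in the kernel. So $\eta$ descends to an
$n$-trace on $\Bb$.
\end{itemize}

Call a subset of $\Bb'$ {\em tame} if it lies in the absolutely convex hull of
finitely many orbits. Tame sets are bounded. From now on $\eta$ is
$\alpha$-invariant, so by multilinearity $C$ is uniform for $A_k$ in a tame
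set. The next lemma ensures that all integrals below exist.

\begin{lem}\label{lem-cont}
Let $T$ be tame and $m\geq2$, and let each $w_k$ stand for either $A_k$ or
$dA_k$. Then $\int w_1\cdots w_m$ is a bounded and norm continuous function of
$(A_1,\dots,A_m)\in T^m$.
\end{lem}

\bew It suffices to bound it by a constant times $\|A_l\|$ when $A_l\in\Bb'$
is arbitrary and the other arguments lie in $T$. By cyclicity take $l=1$. If
$w_1=A_1$, this follows from \eqref{eq-trace}. If $w_1=dA_1$, it is reduced to
the first case by $\int dA_1\,\omega=-\int A_1d\omega$ and the Leibniz
rule.\eb

Let $\epsilon$ be the odd generator of the Grassmann algebra $\Lambda\CC$. The
suspended cycle is
$$
\Omega^s=C^\infty(\TT)\otimes\Omega\,\hat\otimes\,\Lambda\CC\;,\qquad
D=d+\epsilon\,\partial_t\;,\qquad
\int^s(\omega'+\omega\,\epsilon)=\int_0^1dt\int\omega_t\;,
$$
with algebraic tensor products. Its character on the elements of
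$C^\infty(\TT)\otimes\Bb'$ vanishing at $t=0$ is denoted by $\eta^s$. Each of
its terms contains one $\partial_t$ and $n$ differentials $d$. Hence
\eqref{eq-trace} shows that $\eta^s$ is an $(n+1)$-trace on $S\Bb$.

\subsection{A higher trace on the loop algebra}

Let $\Vv$ be the space of $f\in C_c(\RR,\Bb)$ with tame range, and let $\Aa'$
be the dense subalgebra of $L^1(\RR,\Bb,\alpha)$ which it generates. It
contains the domain used in \cite{KS}.

Consider the bounded continuous $\Bb$-valued kernels $a_t(x,y)$, where
$t\in\TT$ and $x,y\in\RR\setminus\{0\}$, which vanish for large $|x-y|$. Under
composition at fixed $t$ they form a normed algebra with
$$
\|a\|_1\;=\;\sup_{t,x}\;\max\Big\{\int dy\,\|a_t(x,y)\|\,,\,
\int dy\,\|a_t(y,x)\|\Big\}\;.
$$
In terms of kernels, $\iota(f)_t(x,y)=\alpha_{-x}(f(x-y))$,
$j(B)_t(x,y)=\phi(x)\phi(y)B_t$ and
\begin{equation}\label{eq-gamma}
\gamma(f)_t(x,y)\;=\;e^{2\pi\imath t(P(x)-P(y))}\,\alpha_{-x}(f(x-y))\;.
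\end{equation}
Let $\Gg$ be the span of $\iota(\Vv)$, $\gamma(\Vv)$ and the kernels
$b(t)\psi(x)\psi'(y)A$, where $b\in C^\infty(\TT)$, $b(0)=0$,
$\psi,\psi'\in C_c(\RR)$ and $A\in\Bb'$. Let $\Ll'$ be the algebra generated
by $\Gg$ and $\Ll^1$ its completion. Then
$\iota,\gamma:L^1(\RR,\Bb,\alpha)\to\Ll^1$ and $j:S\Bb\to\Ll^1$ are bounded
homomorphisms. They map $\Aa'$ and the domain of $\eta^s$ into $\Ll'$.

Every $a\in\Gg$ is a finite sum of terms $b(t)k(x,y)$, with $b$ smooth and $k$
continuous with tame range. Moreover, for some $R$,
\begin{equation}\label{eq-supp}
a_t(x,y)=0\ \mbox{ unless }|x-y|\leq R\;,\qquad
\partial_ta_t(x,y)=0\ \mbox{ unless }|x|,|y|\leq R\;.
\end{equation}
For \eqref{eq-gamma} the second property holds because the phase is trivial
unless $x$ and $y$ have opposite signs.

Let $\Gamma$ be the free differential algebra on $\Gg$, that is, the
non-unital tensor algebra over $\Gg\oplus D\Gg$, where $D\Gg$ is a copy of
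$\Gg$ in degree $1$. For $a\in\Gg$ regard $a(x,y)$ as an element of
$\Omega^s$, and put $(Da)(x,y)=D(a(x,y))$. On words with letters in
$\Gg\cup D\Gg$ define
\begin{equation}\label{eq-zeta}
\int^\Gamma w_1\cdots w_m\;=\;\int_{\RR^m}dx\,\int^s
w_1(x_1,x_2)\,w_2(x_2,x_3)\cdots w_m(x_m,x_1)\;.
\end{equation}

\begin{prop}\label{prop-zeta}
$(\Gamma,D,\int^\Gamma)$ is an $(n+1)$-cycle. Its character descends to an
$(n+1)$-trace $\zeta$ on $\Ll^1$ with domain $\Ll'$.
\end{prop}

\bew For $m=1$ the integrand of \eqref{eq-zeta} vanishes, since $\int^s$ is
closed. For $m\geq2$ it is bounded, and continuous off the coordinate
hyperplanes, by Lemma~\ref{lem-cont}. Each of its terms contains a derivative
$\partial_t$, so its support is compact by \eqref{eq-supp}. Thus
\eqref{eq-zeta} is well defined. It is closed because $\int^s$ is closed, and
a cyclic relabelling of the $x_k$ shows that it is a graded trace.

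It remains to check \eqref{eq-trace} for $a_1,\dots,a_{n+1}\in\Gg$. Let $\chi$
be the indicator function of $[-R,R]$ and put $x_{n+2}=x_1$. By
\eqref{eq-supp} and the uniformity of $C$ on tame sets, the multilinear form
$$
\Phi_{x,y}(Y_1,\dots,Y_{n+1})=\int^s Y_1\,Da_1(y_1,x_2)\cdots
Y_{n+1}\,Da_{n+1}(y_{n+1},x_1)
$$
on $C^\infty(\TT)\otimes\Bb'^+$ is bounded by
$$
C'\,\sum_l\chi(x_l)\,\prod_k\chi(y_k-x_{k+1})\,
\int_0^1dt\,\prod_k\|Y_k(t)\|\;.
$$
It therefore extends to $C(\TT,\Bb^+)$ and commutes with the Bochner integrals
that compose kernels. So if $X_k\in\Gamma^0$ has the image $X_k(x,y)$ in
$\Ll'$, then
$$
\int^\Gamma X_1Da_1\cdots X_{n+1}Da_{n+1}=\int dx\,dy\;
\Phi_{x,y}\big(X_1(x_1,y_1),\dots,X_{n+1}(x_{n+1},y_{n+1})\big)\;.
$$
If some $X_k$ is $1$, one sets $y_k=x_k$ and omits that integration. Now
insert the bound. In the term $l=1$ drop the factor $\chi(y_{n+1}-x_1)$, and
integrate at fixed $t$ in the order $y_{n+1},x_{n+1},\dots,y_1,x_1$. This
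gives at most $C'(2R)^{n+1}\prod_k\|X_k\|_1$. The other terms are cyclic
permutations of this one. Hence \eqref{eq-trace} holds, and ($*$) completes
the proof.\eb

\subsection{The higher trace on the crossed product}

For $f\in\Vv$ put $d_\alpha f(z)=d(f(z))+\imath zf(z)\,\epsilon$, an element
of $\Omega^s$ independent of $t$. Moving $\epsilon$ to the right shows that
\eqref{eq-sharp} is $\int^s(f_0\,d_\alpha f_1\cdots d_\alpha f_{n+1})(0)$. As
in the estimates of \cite{KS}, $d$ and $\int$ are applied under the
convolution integrals. Thus for arguments in $\Aa'$ the Leibniz rule expands
\eqref{eq-sharp} into a sum of terms
\begin{equation}\label{eq-word}
\int dz_1\cdots dz_{m-1}\int^s w_1(z_1)\,\alpha_{z_1}(w_2(z_2))\cdots
\alpha_{z_1+\dots+z_{m-1}}(w_m(z_m))\;,
\end{equation}
where $z_1+\dots+z_m=0$ and each $w_k$ is $f_k$ or $d_\alpha f_k$ for some
$f_k\in\Vv$.

\begin{thm}\label{thm-pullback}
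One has $\iota^*\zeta=0$, $j^*\zeta=\eta^s$ and
$\gamma^*\zeta=2\pi\,\#_\alpha\eta$. In particular, $\#_\alpha\eta$ is a
well-defined $(n+1)$-trace on $L^1(\RR,\Bb,\alpha)$ with domain $\Aa'$.
\end{thm}

\bew The first identity holds because $\partial_t\iota(f)=0$, and the second
because $\int dx\,\phi(x)^2=1$. For the third, replace the letters $f_k$ and
$d_\alpha f_k$ of a word by $\gamma(f_k)$ and $D\gamma(f_k)$. We have to show
that \eqref{eq-zeta} then equals $2\pi$ times \eqref{eq-word}. With $z=x-y$,
equation \eqref{eq-gamma} gives
$$
D\gamma(f)(x,y)=e^{2\pi\imath t(P(x)-P(y))}\,
\alpha_{-x}\Big(d(f(z))+2\pi\imath\,\big(P(x)-P(x-z)\big)f(z)\,\epsilon\Big)\;.
$$
In \eqref{eq-zeta} the phases cancel around the cycle $x_1,\dots,x_m,x_1$.
Pass to the variables $x_1$ and $z_k=x_k-x_{k+1}$. Then
$\alpha_{-x_k}=\alpha_{-x_1}\alpha_{z_1+\dots+z_{k-1}}$, and the common factor
$\alpha_{-x_1}$ drops out by invariance of $\int$. Each contributing term
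contains exactly one $\epsilon$, say in the $l$-th letter. It depends on $x_1$
only through the factor $P(x_l)-P(x_l-z_l)$, and
$$
\int_\RR dx_1\,\big(P(x_l)-P(x_l-z_l)\big)\;=\;z_l\;.
$$
This leaves $2\pi\imath z_lf_l(z_l)\,\epsilon$ in the $l$-th place, as
required. Finally, the pull-back of a higher trace under a bounded
homomorphism is again a cyclic cocycle satisfying \eqref{eq-trace}.\eb

\section{Pairings between $K$-theory and higher traces}\label{sec-pairing}

\subsection{General properties of pairings}

A cyclic $n$-cocycle is extended to the unitization by ignoring scalar parts,
and to matrices by the matrix trace, which we suppress. For an idempotent $p$
if $n$ is even, and an invertible $u$ if $n$ is odd, one sets
\begin{equation}\label{eq-pair}
\pair{\eta}{[p]}=c_n\,\eta(p,\dots,p)\;,\qquad
\pair{\eta}{[u]}=c_n\,\eta(u^{-1}-1,u-1,\dots,u^{-1}-1,u-1)\;.
\end{equation}
The constants are those of \cite{Pi,KS}:
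$$
c_{2k}=\frac1{(2\pi\imath)^k\,k!}\;,\qquad
c_{2k+1}=\frac{k!}{(2\pi\imath)^{k+1}\,(2k+1)!}\;.
$$
For an $n$-trace on a Banach algebra $\Bb$, Connes \cite{Co86} extends
\eqref{eq-pair} by continuity to a homomorphism
$\pair{\eta}{\cdot}:K_n(\Bb)\to\CC$, which is linear in $\eta$. We need two of
its standard properties. The second goes back to Pimsner \cite{Pi}. Both are
proved in the appendix.

\begin{prop}\label{prop-pair}
Let $\eta$ be an $n$-trace on $\Bb$ with domain $\Bb'$.

\noindent{\rm(i)} If a bounded homomorphism $\varphi:\Cc\to\Bb$ maps a dense
subalgebra into $\Bb'$, then
$\pair{\varphi^*\eta}{x}=\pair{\eta}{\varphi_*x}$ for $x\in K_n(\Cc)$.

\noindent{\rm(ii)} $\pair{\eta^s}{\sigma y}=-\pair{\eta}{y}$ for
$y\in K_n(\Bb)$.
\end{prop}

\subsection{The duality equation}

Now $\Bb$ is again a $C^*$-algebra. By the Schur test, $\|\cdot\|_1$ dominates
the operator norm. So there is a bounded homomorphism $\Ll^1\to\Ll$. Its range
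is dense because $\Ll=S\Ee+\iota(\Aa)$.

\begin{lem}\label{lem-L1}
The maps $\Ll^1\to\Ll$ and $L^1(\RR,\Bb,\alpha)\to\Aa$ induce isomorphisms in
$K$-theory.
\end{lem}

\bew Let $a$ be a matrix over $\Ll'$ with $C^*$-norm $\|a\|$, whose kernel is
bounded by $M$ and vanishes for $|x-y|>R$. For $N\geq2$, the value
$a_t^N(x,y)$ is the operator $a_t^{N-2}$ placed between the row $a_t(x,\cdot)$
and the column $a_t(\cdot,y)$. Both have $L^2$-norm at most $M\sqrt{2R}$, so
$\|a_t^N(x,y)\|\leq2RM^2\|a\|^{N-2}$. As this kernel vanishes for $|x-y|>NR$,
$$
\|a^N\|_1\;\leq\;4NR^2M^2\,\|a\|^{N-2}\;.
$$
Hence Lemma~\ref{lem-dense} applies. The same estimate holds over $\Aa'$,
since $\iota$ preserves both norms.\eb

\begin{thm}\label{thm-duality}
Let $\alpha$ be a continuous $\RR$-action on a $C^*$-algebra $\Bb$, let $\eta$
be an $\alpha$-invariant $n$-trace on $\Bb$, and let $i=n+1$ modulo $2$. Then
$\#_\alpha\eta$ pairs with $K_i(\Bb\rtimes_\alpha\RR)$, and
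$$
\pair{\#_\alpha\eta}{x}\;=\;-\,\frac1{2\pi}\,\pair{\eta}{\partial_ix}\;,
\qquad x\in K_i(\Bb\rtimes_\alpha\RR)\;.
$$
\end{thm}

\bew By Lemma~\ref{lem-L1}, $x$ comes from a unique class over
$L^1(\RR,\Bb,\alpha)$, which defines the pairing. By the same lemma, the
identity of Proposition~\ref{prop-K} holds in $K_i(\Ll^1)$. Now
Theorem~\ref{thm-pullback} and Proposition~\ref{prop-pair} give
$$
2\pi\pair{\#_\alpha\eta}{x}
=\pair{\zeta}{\gamma_*x-\iota_*x}
=\pair{\zeta}{j_*\sigma\,\partial_ix}
=\pair{\eta^s}{\sigma\,\partial_ix}
=-\pair{\eta}{\partial_ix}\;.
$$
\eb

\noindent{\bf Remark on signs.} In \cite{KS} two sign conventions occur for
each of $\#_\alpha$ and $\partial_0$. We have taken $(-1)^{n+1-k}$ in
\eqref{eq-sharp} from its Theorem~2, where the cycle is constructed, and
$e^{-2\pi\imath h}$ from its Section~6, where the duality is applied to the
quantum Hall effect. Using instead $(-1)^k$, as in its introduction, changes
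the sign of \eqref{eq-duality} for $i=1$. Using $e^{2\pi\imath h}$, as in its
Section~3.2, changes the sign for $i=0$.

\appendix
\section{Connes' pairing and suspension}

\subsection{Extension by continuity}

We recall the construction of \cite{Co86} in a form that makes naturality
evident. Take $\Omega$ to be the universal differential algebra of $\Bb'$. Let
$Z$ be a finite subset of the unit ball of $\Bb'$ and $\alg(Z)$ the algebra it
generates. For $A\in\alg(Z)$ put
$$
N_Z(A)=\inf\Big\{\sum_l\|X_l\|\,\|Y_l\|\;\Big|\;A+dA=\sum_lX_ls_lY_l\,,\
s_l\in Z\cup dZ\,,\ X_l,Y_l\in\Bb'^+\Big\}\;,
$$
the sums being finite. This is a seminorm with
$$
\|A\|\leq N_Z(A)\;,\qquad N_Z(AB)\leq\|A\|\,N_Z(B)+N_Z(A)\,\|B\|\;.
$$
So the separated completion $\Bb_Z$ of $\alg(Z)$ is a Banach algebra for the
norm $2N_Z$. Also $N_Z(a^k)\leq k\|a\|^{k-1}N_Z(a)$ for matrices $a$, if both
norms are summed over the entries. By Lemma~\ref{lem-dense}, the map from
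$\Bb_Z$ to the closure of $\alg(Z)$ in $\Bb$ is an isomorphism in $K$-theory.
For $Z\subset Z'$ one has $N_{Z'}\leq N_Z$. Hence the $\Bb_Z$ form a directed
system, and continuity of $K$-theory gives
$$
K_*(\Bb)\;=\;\varinjlim K_*(\Bb_Z)\;.
$$

For $A_k\in\alg(Z)$, inserting the above expansions shows that
\eqref{eq-trace} holds with $C=C_Z\prod_kN_Z(A_k)$, where $C_Z$ depends only
on $Z$. Thus $\eta$ extends to compatible bounded cyclic cocycles on the
$\Bb_Z$. A bounded cocycle pairs with $K$-theory by \eqref{eq-pair}, see
\cite{Co94}, and the limit of these pairings is $\pair{\eta}{\cdot}$.
Concretely, each class is represented using the inverse or a Riesz projection
of a matrix $a$ over $\Bb'^+$, and one evaluates \eqref{eq-pair} by inserting
$d(z-a)^{-1}=(z-a)^{-1}da\,(z-a)^{-1}$ into the bounded forms
\eqref{eq-trace}. So the result does not depend on the choice of completion.

\medskip

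\noindent{\bf Proof of Proposition~\ref{prop-pair}(i):} Let $Z$ be a finite
set as above for $\varphi^*\eta$, and let $Z'$ be a non-zero multiple of
$\varphi(Z)$ lying in the unit ball. By the definition of the seminorms,
$\varphi$ extends to a bounded homomorphism $\Cc_Z\to\Bb_{Z'}$. By density it
pulls back the extension of $\eta$ to that of $\varphi^*\eta$. The claim now
follows from \eqref{eq-pair}.\eb

\subsection{The suspension formula}

\noindent{\bf Proof of Proposition~\ref{prop-pair}(ii):} Let $\Bb''$ be the
algebraic inductive limit of the $\Bb_Z$. Every class $y$ is represented over
$\Bb''$. By continuity, the extension of $\eta$ to $\Bb''$ still satisfies
\eqref{eq-trace}, with $C=C_Z\prod_kN_Z(A_k)$ for $A_k\in\Bb_Z$. By ($*$), its
suspension descends to an $(n+1)$-trace on $S\Bb$. This extends $\eta^s$, and
so has the same pairing by (i). Hence both sides may be computed algebraically
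over $\Bb''$ from \eqref{eq-sigma} and \eqref{eq-pair}. If $n\geq1$, then
\eqref{eq-trace} persists when a unit with $d1=0$ is adjoined. By (i) we may
then also assume that $\Bb''$ has such a unit.

\medskip

{\em The case $n=0$.} For $y=[p]-[p_0]$ and
$u=e^{2\pi\imath tp_0}e^{-2\pi\imath tp}$, the element $(\partial_tu)u^{-1}$
is conjugate to $2\pi\imath(p_0-p)$. Hence
$\pair{\eta^s}{[u]}=\eta(p_0-p)=-\pair{\eta}{y}$.

\medskip

{\em The case $n=2k\geq2$} (compare the proof of \cite[Theorem 5]{KS}). For
$y=[p]$ one has $\sigma y=-[1+Gp]$, where $G=e^{2\pi\imath t}-1$ and
$(1+Gp)^{-1}=1+\bar Gp$. Recall that $p(dp)^lp$ vanishes for odd $l$ and
equals $p(dp)^l$ for even $l$. So in the following product $\epsilon$
contributes only from the $k+1$ factors $D(Gp)$:
$$
\int^s\bar Gp\,D(Gp)\big(D(\bar Gp)D(Gp)\big)^k
=(k+1)\int_0^1dt\,\bar G^{k+1}G^k\,\partial_tG\,\int p(dp)^{2k}\;.
$$
The $t$-integral is
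$\oint dz\,(z^{-1}-1)^{k+1}(z-1)^k=2\pi\imath\binom{2k+1}{k}$. The claim
follows from $2\pi\imath\,(k+1)\binom{2k+1}{k}\,c_{2k+1}=c_{2k}$.

\medskip

{\em The case $n=2k+1$.} Let $y=[u]$ and $\theta=u^{-1}du$. Then
$d\theta=d(u^{-1})du=-\theta^2$, and
$\pair{\eta}{y}=(-1)^kc_{2k+1}\int\theta^{2k+1}$. In \eqref{eq-sigma} take
$$
z_t=(u\oplus1)\,r_{\beta(t)}\,(u^{-1}\oplus1)\,r_{\delta(t)}^{-1}\;,\qquad
r_\beta=\begin{pmatrix}\cos\beta&\sin\beta\\-\sin\beta&\cos\beta\end{pmatrix}.
$$
Here $\delta$ and $\beta$ increase smoothly from $0$ to $\frac\pi2$, with
derivatives supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. For
$t\leq\frac12$ the idempotent $q=zEz^{-1}$ is a scalar matrix and $(Dq)^2=0$.
For $t\geq\frac12$ one has $q=\xi\xi'$, where
$$
\xi=\binom{u\sin\beta}{\cos\beta}\;,\qquad
\xi'=(u^{-1}\sin\beta,\ \cos\beta)\;,\qquad \xi'\xi=1\;.
$$
With $\lambda=\sin^2\beta$ one finds $\xi'D\xi=\lambda\theta$. Therefore
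$q(Dq)^2=\xi F\xi'$ with the curvature
$$
F=D(\lambda\theta)+\lambda^2\theta^2
=-(\partial_t\lambda)\,\theta\,\epsilon-\lambda(1-\lambda)\,\theta^2\;.
$$
As the two summands commute,
$$
\int^sq(Dq)^{2k+2}=\int^sF^{k+1}
=-(-1)^k(k+1)\int_0^1d\lambda\,\lambda^k(1-\lambda)^k\,\int\theta^{2k+1}\;.
$$
The $\lambda$-integral is $k!^2/(2k+1)!$. The claim follows from
$(k+1)\frac{k!^2}{(2k+1)!}\,c_{2k+2}=c_{2k+1}$.\eb

\end{document}
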